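# Optimal entanglement rate and bandwidth of double-Λ four-wave mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement four-wave mixing can extract from a cold double-Λ sample of optical depth $d$ and natural linewidth $\Gamma$. We use the Heisenberg–Langevin model in which Glorieux *et al.* predicted an inseparability of 0.25 at $d=150$, and we let the pumps vary along the sample. The largest entanglement rate carried by frequencies with inseparability at most 1/4 is $(1+o(1))\,\Gamma d\ln d/8\pi$. A staircase of dressed resonances with alternating inversion attains it, whereas uniform media are limited to $O(\Gamma d\ln\ln d)$. A staircase can also hold an inseparability of order $1/d$ throughout windows whose total width approaches $\Gamma d/8$, within a factor of two of the optimum. At $d=150$, a uniform two-pump setting lowers the inseparability to 0.065 (−11.9 dB).

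## I. Introduction

Four-wave mixing (FWM) in atoms produced the first squeezed light [1], and the double-Λ scheme is now a standard source of twin beams [2]. Lukin *et al.* predicted nearly ideal correlations in a narrow band when one Λ is made transparent [3]. Glorieux *et al.* treated co-propagating beams in cold atoms microscopically. They found −6 dB of relative-intensity noise and an inseparability of 0.25 at optical depth 150 [4]. Later work examined the Langevin noise [5] and the growth of squeezing and entanglement with optical depth in three-level media [6]. Measured double-Λ bandwidths are typically about 20 MHz, a few natural linewidths [7].

The entanglement delivered per unit time depends on the whole spectrum. Deng *et al.* showed that this rate is the frequency integral of the logarithmic negativity [8]. Longitudinal gradients are known to widen the spectrum of down-conversion crystals [9] and of atomic memories [10]. Those results do not settle the question for driven atoms, whose resonances add noise and whose steady state ties the parametric coupling to a phase mismatch. To our knowledge, the largest rate available at a given optical depth has not been determined.

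Here we find this rate, with its exact leading constant, over all pump profiles. We also show that an inseparability falling as $1/d$ is compatible with a bandwidth growing as $d$, which is impossible in a uniform medium. The construction combines a frequency gradient with the cancellation between oscillators of opposite effective mass, an idea from back-action evasion [11].

Sections II and III give the model and its solution. Section IV describes the dressed resonances and the staircase. Section V states and proves the results on entanglement, and Sec. VI compares them with Ref. [4]. Two technical derivations are placed in the Appendices.

## II. Microscopic model and Heisenberg–Langevin equations

We set $\hbar=\Gamma=1$ and write $\sigma_{uv}=|u\rangle\langle v|$. The pumps couple the ground states $|1\rangle,|2\rangle$ to the excited states $|3\rangle,|4\rangle$. The Hamiltonian is therefore a sum of two blocks, $A=\{1,3\}$ and $B=\{2,4\}$, with projectors $P_A,P_B$:

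$$H_A=E_AP_A-\Delta_A\sigma_{33}-\tfrac12(\Omega_A\sigma_{31}+\Omega_A^*\sigma_{13}),\tag{1}$$

and likewise for $H_B$. Position is measured by the optical depth $\xi\in[0,d]$.

A *medium* is any piecewise continuous choice of these parameters along $\xi$, with $\Omega_A,\Omega_B\ne0$. A geometric phase mismatch is included in the pump phases. We call the medium *uniform* if only these phases vary. Reference [4] treats the uniform case $\Omega_A=\Omega_B$, with $\Delta_B-\Delta_A$ fixed by the hyperfine structure and $E_A-E_B$ equal to the two-photon detuning.

As in Ref. [4], each excited state decays equally to both ground states. The jump operators $L$ are

$$\sigma_{13}/\sqrt2,\quad\sigma_{23}/\sqrt2,\quad\sigma_{14}/\sqrt2,\quad\sigma_{24}/\sqrt2,\quad\sqrt{\gamma/2}\,(P_A-P_B).$$

The last one damps all coherences between the blocks at rate $\gamma$. It replaces the damping of $\sigma_{21}$ alone used in Ref. [4] and keeps the dynamics completely positive.

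The seed $a$ and conjugate $b$ form the vector $\mathbf a=(a,b^\dagger)^T$, coupled to $\sigma_a=\sigma_{23}$ and $\sigma_b=\sigma_{41}$. Pauli matrices acting on this vector are written $\tau_x,\tau_y,\tau_z$. Let $\mathcal L^\dagger$ be the single-atom Heisenberg generator, and let hats denote normalized collective fluctuations. In retarded time, with constant phases absorbed in the fields, the linearized equations are

$$\partial_\xi\mathbf a_k=\tfrac12\hat\sigma_k,\qquad
\partial_t\hat X=\widehat{\mathcal L^\dagger X}+\tfrac12\sum_l(\tau_z)_{ll}\langle[\sigma_l^\dagger,X]\rangle\,\mathbf a_l+F_X .\tag{2}$$

The Langevin forces obey the Einstein relation

$$\langle F_X(\xi,t)F_Y(\xi',t')\rangle=\delta(\xi-\xi')\,\delta(t-t')\sum_L\langle[L^\dagger,X][Y,L]\rangle .\tag{3}$$

With this normalization, unpumped atoms in $|2\rangle$ transmit a fraction $e^{-d}$ of a resonant seed at $\gamma=0$.

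## III. Analytical solution

Substitution in the master equation shows that the steady state is $\rho_A\oplus\rho_B$, with

$$\rho_A=p\begin{pmatrix}1+|z_A|^2&z_A\\ z_A^*&1\end{pmatrix},\qquad z_A=-\frac{2\Delta_A+i}{\Omega_A},\qquad \frac1p=4+|z_A|^2+|z_B|^2,\tag{4}$$

and likewise for $\rho_B$. On operators $X=P_BXP_A$, the response at analysis frequency $\omega$ is the map $\mathcal R$ defined by

$$\mathcal R^{-1}X=(\gamma-i\omega)X-i(H_BX-XH_A)+\tfrac12(\sigma_{44}X+X\sigma_{33}).\tag{5}$$

Put $X_k=\mathcal R\sigma_k$. Eliminating the atoms gives $\partial_\xi\mathbf a=M\mathbf a+\text{noise}$, where

$$M_{kl}=\tfrac14(\tau_z)_{ll}\,\mathrm{Tr}\big[\sigma_l^\dagger(X_k\rho_A-\rho_BX_k)\big].\tag{6}$$

For any vector $u$, put $X=\sum_ku_k^*X_k$. The symmetrized diffusion matrix $D$ is given by

$$\begin{aligned}4u^\dagger Du&=\sum_L\big\langle[L^\dagger,X][X^\dagger,L]+[L^\dagger,X^\dagger][X,L]\big\rangle\\
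&=\langle4|X\rho_AX^\dagger|4\rangle+\langle3|X^\dagger\rho_BX|3\rangle+p\|X|1\rangle\|^2+p\|X^\dagger|2\rangle\|^2\\&\quad+2\gamma\,\mathrm{Tr}(X\rho_AX^\dagger+X^\dagger\rho_BX).\end{aligned}\tag{7}$$

In particular, $\|M\|\le C\|\mathcal R\|$ and $\|D\|\le C(1+\gamma)\|\mathcal R\|^2$. Throughout, $C$ denotes a constant independent of $d$, and $\mathcal R$ is measured in the norm induced by the Hilbert–Schmidt product.

Let $V(\xi,\omega)$ be the symmetrized $2\times2$ spectral covariance of $\mathbf a$, equal to $\mathbb 1$ for vacuum. For coherent inputs,

$$\partial_\xi V=MV+VM^\dagger+D,\qquad V(0,\omega)=\mathbb 1 .\tag{8}$$

## IV. Classical properties of the medium

### A. Dressed lines

Strong pumps split the response into four lines, as in the Rabi-sideband picture of FWM [12]. Each line joins a dressed state $|i\rangle$ of block $B$ to a dressed state $|j\rangle$ of block $A$, and lies at $\omega_{ij}=E_j-E_i$. When the lines are well separated, Eq. (6) becomes

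$$M\simeq-\sum_{ij}\frac{S_{ij}\tau_z}{\gamma_{ij}-i(\omega-\omega_{ij})},\qquad
S_{ij}=\tfrac14(\rho_i-\rho_j)\,e_{ij}e_{ij}^\dagger .\tag{9}$$

Here $e_{ij}=(\langle i|\sigma_a|j\rangle,\langle i|\sigma_b|j\rangle)^T$, the $\rho_i,\rho_j$ are dressed populations, and $\gamma_{ij}=\gamma+\frac12(|\langle4|i\rangle|^2+|\langle3|j\rangle|^2)$.

The parametric strength of a line is $w_{ij}=|(S_{ij})_{ab}|$. Appendix A makes the decomposition precise for arbitrary parameters, including unresolved lines, and proves

$$\sum_{ij}w_{ij}\le\frac1{16}.\tag{10}$$

### B. A staircase medium

Divide the sample into steps $n=0,\dots,N$, with $N$ even. Each step has depth $\ell=d/N$, except that the first and last have depth $\ell/2$. Fix $\mu\in(0,1)$ and a large splitting $R$, and define

$$\theta=\frac\pi8,\quad w_1=\frac{\cos^2\theta}{32},\quad w_2=\frac{\sin^2\theta}{32},\quad h_q=\frac{w_q\ell}{\mu},\quad\nu_1=2R+nh_1,\quad \nu_2=-2R+nh_2 .$$

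The pumps are specified by their dressed states and energies.

- **Even steps.** $H_A$ has eigenvectors $(|1\rangle\pm|3\rangle)/\sqrt2$ with energies $\pm R$. $H_B$ has eigenvectors $\cos\theta|2\rangle+\sin\theta|4\rangle$ and $-\sin\theta|2\rangle+\cos\theta|4\rangle$, with energies $-\nu_1$ and $-\nu_2$.
- **Odd steps.** $H_B$ has eigenvectors $(|2\rangle\mp|4\rangle)/\sqrt2$ with energies $\mp R$. $H_A$ has eigenvectors $\cos\theta|1\rangle+\sin\theta|3\rangle$ and $-\sin\theta|1\rangle+\cos\theta|3\rangle$, with energies $\nu_1$ and $\nu_2$.

By Eq. (4), up to $O(1/R)$, the equally mixed states have population $1/8$ each. The other two have populations $\cos^4\theta$ and $\sin^4\theta$. In both kinds of step the lines lie at $\nu_q\pm R$, for $q=1,2$. Their widths $\gamma_q\ge1/4$ do not depend on $n$, and

$$S=w_q\big[\tau_z\pm\tau_x-(-1)^{n+q}\sqrt2\,\mathbb 1\big].\tag{11}$$

Since $2w_1+2w_2=1/16$, Eq. (10) is saturated. The four lines sweep a total frequency range

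$$2N(h_1+h_2)=\frac{d}{16\mu}.\tag{12}$$

Consider one line, with position $\omega_*$ at $n=0$, and put $y=(\omega-\omega_*+i\gamma_q)/h_q$. We have $-iS\tau_z/w_q=-i\mp\tau_y+i(-1)^{n+q}\sqrt2\,\tau_z$. A fixed unitary change of basis maps the anticommuting pair $(\mp\tau_y,\,-(-1)^q\tau_z)$ to $(\tau_z,\tau_y)$. In this basis, and for $R\to\infty$, a full step has the transfer matrix

$$\exp\frac{\mu(G_n-i)}{y-n},\qquad G_n=\tau_z-i(-1)^n\sqrt2\,\tau_y .\tag{13}$$

The matrix $G_n$ is real and satisfies $G_n^2=-\mathbb 1$. A single step thus has no exponential gain, because its phase mismatch exceeds its coupling. The mismatch alternates with $n$, however, so distant steps act as an ideal squeezer.

To make this precise, shift $n$ and $y$ by the same even integer so that $0\le\operatorname{Re}y<2$. The steps then run from $-N_1$ to $N_2$. Define

$$U_m=\operatorname{diag}(k_m^{-\mu},k_m^{\mu}),\qquad k_m=(m-y)\operatorname{sgn}m\ \text{ for }|m|\ge4,\qquad k_m=1\ \text{ otherwise}.$$

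Assume $R/(N^{2\mu}d)\to\infty$, which holds for $R=d^3$ in all cases below. Appendix B shows that the transfer matrix from the entrance to the middle of an even step $m$ is

$$T_m=t_m\,U_m\Phi_mU_{-N_1}^{-1}.\tag{14}$$

The following properties hold uniformly for $y$ in compact subsets of $\mathcal U=\{-1<\operatorname{Re}y<3\}\setminus\{0,1,2\}$.

- The scalars $t_m$, the matrices $\Phi_m$ and their inverses are bounded.
- As $N_1,N_2\to\infty$, $(\Phi_{N_2})_{21}$ converges to an analytic function $\varphi(y)$ that is not identically zero.

The second property is essential. The steps before and after resonance squeeze opposite quadratures, and their effects would cancel if all steps commuted. The few steps near resonance mix the two quadratures, and the output then contains the amplitude gain $|\varphi|(N_1N_2)^\mu$.

## V. Quantum properties of the system

### A. Inseparability spectrum and main results

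Let $\mathcal I(\omega)$ be the smaller eigenvalue of $V(d,\omega)$. This is the Duan inseparability [13] of the mode pair $a(\omega),b(-\omega)$, optimized over weights and phases. When $\mathcal I<1$, the logarithmic negativity of the pair is $\ln(1/\mathcal I)$ [8]. The parameter of Ref. [4] averages such variances at $\pm\omega$ for particular weights, so it is at least $\min\{\mathcal I(\omega),\mathcal I(-\omega)\}$.

Let $W(\epsilon)$ be the total length of the set of frequencies where $\mathcal I\le\epsilon$. We define the rate

$$\mathcal E=\int_{\mathcal I\le1/4}\ln\frac1{\mathcal I(\omega)}\,\frac{\mathrm d\omega}{2\pi}.\tag{15}$$

It counts only frequencies at least as entangled as the best value of Ref. [4]. Any fixed threshold below 1 gives the same results.

For fixed $\gamma\ge0$ and $d\to\infty$, with $\Gamma$ restored, we prove four statements.

**(i)** Every medium satisfies, for fixed $\kappa>0$ and $C>0$,

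$$W(d^{-\kappa})\le\Big(\frac1{4\kappa}+o(1)\Big)\Gamma d,\qquad W(C/d)\le\Big(\frac14+o(1)\Big)\Gamma d,\qquad \mathcal E\le(1+o(1))\frac{\Gamma d\ln d}{8\pi}.$$

**(ii)** Every uniform medium satisfies $W(\epsilon)\le C\Gamma\,[1+d/\ln(1/\epsilon)]$ for $\epsilon<1$, and $\mathcal E\le C\,\Gamma d\ln\ln d$.

**(iii)** For each $c<1/8$, there are staircases with $\mathcal I(\omega)\le C/d$ at every frequency of four intervals of total length at least $c\,\Gamma d$. The constant $C$ depends only on $c$ and $\gamma$.

**(iv)** For each $\kappa\in(0,1)$, there are staircases with

$$W(d^{-\kappa})\ge\Big(\frac{2-\kappa}{8\kappa}-o(1)\Big)\Gamma d .$$

Statement (iv) gives $\mathcal E\ge(2-\kappa-o(1))\,\Gamma d\ln d/16\pi$ for arbitrarily small $\kappa$. Together with (i), this determines the optimal rate:

$$\boxed{\ \sup_{\rm media}\mathcal E=(1+o(1))\,\frac{\Gamma d\,\ln d}{8\pi}\ }\tag{16}$$

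### B. Limits on arbitrary media

We first need an elementary inequality of fluctuation–response type (see Ref. [14] for related bounds). The components of $u^\dagger M$ are $\frac14\langle[\sigma_{32},X]\rangle$ and $\frac14\langle[X,\sigma_{14}]\rangle$. Apply the Cauchy–Schwarz inequality to the terms $L=\sigma_{23}/\sqrt2$ and $L=\sigma_{14}/\sqrt2$ in the first line of Eq. (7). This gives

$$u^\dagger Du\ge2\,|M^\dagger u|^2 .$$

Let $\lambda(\xi)$ be the smaller eigenvalue of $V$, with unit eigenvector $u$. Almost everywhere, $\partial_\xi\lambda=2\lambda\operatorname{Re}u^\dagger Mu+u^\dagger Du$. With $M_H=(M+M^\dagger)/2$, it follows that

$$-\partial_\xi\ln\lambda\le\min\{2\|M_H\|,\ \lambda/2\}.\tag{17}$$

The second bound comes from minimizing $-2\lambda m+2m^2$ over $m=|M^\dagger u|$. It implies $\ln(1/\mathcal I)\le\ln(1+d/2)$.

Fix $\Lambda\ge1$. Appendix A associates to each $\xi$ four frequencies $\omega_{ij}$ and strengths $w_{ij}$ obeying Eq. (10). Whenever $x=\min|\omega-\omega_{ij}|\ge4\Lambda$, it also gives

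$$\|M_H\|\le\sum_{ij}\Big[\frac{w_{ij}}{|\omega-\omega_{ij}|}+\frac{C\gamma}{\gamma^2+(\omega-\omega_{ij})^2}\Big]+\frac{C\Lambda}{x^2}+\frac{C}{\Lambda x}.\tag{18}$$

Write $\ln_+=\max(\ln,0)$. We integrate the growth rate of $\ln_+(1/\lambda)$ over any set $\mathcal S$ of frequencies with finite length $W$.

The region $x<4\Lambda$ has length at most $32\Lambda$. The rate there is at most $1/2$ by Eq. (17), so this region contributes at most $16\Lambda$. Elsewhere we use Eq. (18) and

$$\int_{\mathcal S,\ |\omega-\omega_{ij}|\ge1}\frac{\mathrm d\omega}{|\omega-\omega_{ij}|}\le2\ln(1+W).$$

The total is at most $(\frac14+C/\Lambda)\ln(1+W)+C\Lambda$. Choosing $\Lambda=1+\sqrt{\ln(1+W)}$ and integrating over $\xi$ yields

$$\int_{\mathcal S}\ln_+\frac1{\mathcal I}\,\mathrm d\omega\le\frac d4\ln(1+W)+Cd\Big[1+\sqrt{\ln(1+W)}\Big].\tag{19}$$

This holds for every medium and every $d$, with an absolute constant $C$.

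Applied to subsets of $\{\mathcal I\le1/4\}$, Eq. (19) first gives $W(1/4)\le Cd\ln d$. For all such sets the right side is therefore at most $(\frac14+o(1))\,d\ln d$. This proves (i).

In a uniform medium the $\omega_{ij}$ do not depend on $\xi$. Taking $\Lambda=1$, Appendix A gives $\|M\|\le C/x$ for $x\ge4$. Hence $\ln(1/\mathcal I)\le Cd/x$ there, which proves the bound on $W(\epsilon)$. Integrating $\min\{\ln(1+d/2),\,Cd/x\}$ over $x\le Cd$ proves the rest of (ii).

### C. Noise of the staircase

Let $T(d,\xi)$ be the transfer matrix from $\xi$ to the exit. Equation (8) gives

$$u^\dagger V(d)u=\|u^\dagger T(d,0)\|^2+\int_0^d u^\dagger T(d,\xi)\,D\,T(d,\xi)^\dagger u\;\mathrm d\xi .\tag{20}$$

Fix a small $\eta>0$ and consider frequencies with $N_1,N_2\ge\eta N$. Suppose that $y$ lies in a compact subset of $\mathcal U$ on which $\varphi$ has no zero. We use the trial vector

$$u^\dagger=t_{N_2}^{-1}\,(0,1)\,\Phi_{N_2}^{-1}U_{N_2}^{-1}.$$

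Its first component has modulus of order $|\varphi|N_2^\mu$, so $\|u\|^2\ge N^{2\mu}/C$. By Eq. (14), at the middle of an even step $m$,

$$u^\dagger T(d,\xi)=t_m^{-1}\,(0,1)\,\Phi_m^{-1}U_m^{-1}.$$

At the entrance $\Phi_{-N_1}=\mathbb 1$, so the norm of this vector is at most $CN^{-\mu}$.

Within any step $m$ the norm is at most $C(1+|m|)^\mu$, because the transfer over one step is bounded. In the same step, $\|D\|\le Ch_q^{-2}(1+|m|)^{-2}$. Using $\ell=\mu h_q/w_q$ in Eq. (20), we obtain

$$\mathcal I(\omega)\le C\Big[N^{-4\mu}+\frac{N^{-2\mu}}{h_q}\sum_{m=1}^{N}m^{2\mu-2}\Big].\tag{21}$$

The first term comes from the input vacuum and the second from the Langevin forces.

*Proof of (iii).* Take $\mu\in(\frac12,1)$. The zeros of $\varphi$ form a countable set. We can therefore choose $\ell_0$ such that neither of the segments

$$0\le\operatorname{Re}y\le2,\qquad\operatorname{Im}y=\frac{\mu\gamma_q}{w_q\ell_0}\qquad(q=1,2)$$

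contains a zero. Set $N=2\lfloor d/2\ell_0\rfloor$, so that $\ell\to\ell_0$.

Equation (21) then holds at every frequency of each sweep, apart from its two ends. The sum is of order $N^{2\mu-1}$, so $\mathcal I\le C/d$. By Eq. (12), the four intervals have total length $(1-2\eta-o(1))\,d/16\mu$. Taking $\mu$ close to $1/2$ and $\eta$ small proves (iii). In this limit the widest interval alone exceeds $0.05\,\Gamma d$.

*Proof of (iv).* Take $\mu<\frac12$, and let $N$ be the even integer nearest to $d^{1/(1+2\mu)}$. Then $h_q$ is of order $N^{2\mu}$ and $\operatorname{Im}y\to0$.

The zeros of $\varphi$ are isolated in $\mathcal U$. The interval $(0,2)$ therefore contains a compact set of length $2(1-\eta)$ that avoids both these zeros and the point 1. Equation (21) applies whenever $\operatorname{Re}y$ belongs to this set. Its sum is now bounded, so

$$\mathcal I\le CN^{-4\mu}\le Cd^{-4\mu/(1+2\mu)}$$

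on a set of length at least $(1-3\eta-o(1))\,d/16\mu$. The exponent exceeds $\kappa$ when $\mu>\kappa/(4-2\kappa)$. Letting $\mu$ decrease to this value and $\eta\to0$ proves (iv).

### D. Distillable entanglement

Equation (16) also holds for the distillable entanglement of the same mode pairs. The logarithmic negativity bounds that quantity from above, and the coherent information bounds it from below [15].

Let $\lambda_+$ be the larger eigenvalue of $V$. The two symplectic eigenvalues of the pair have product $\mathcal I\lambda_+$, and one diagonal entry of $V$ is at least $\lambda_+/2$. A mode with symplectic eigenvalue $\nu$ has entropy between $\ln(\nu/2)$ and $1+\ln\nu$. The coherent information in one direction is therefore at least $\ln(1/\mathcal I)-4$. The constant is negligible in (iv), where $\ln(1/\mathcal I)\ge\kappa\ln d$.

## VI. Discussion

### A. Comparison at optical depth 150

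The results above are asymptotic. For a direct comparison with Ref. [4], we evaluate a uniform medium in the transparency regime of Ref. [3]. Take $d=150$ and $\gamma=0.002$. For $^{85}$Rb this is $\gamma/2\pi=11$ kHz, against 10 kHz in Ref. [4].

Choose $E_A=\Delta_A=0$ and $\Omega_A=-4i$. Let $H_B$ have the eigenvector $|\beta\rangle=(8|2\rangle+|4\rangle)/\sqrt{65}$ at zero energy, and send its other eigenvalue to infinity. Then $z_A=1/4$, $1/p=66.078$ and $\rho_B|\beta\rangle=64p|\beta\rangle$. At $\omega=0$, Eq. (5) gives

$$X_k=|\beta\rangle\langle\beta|\sigma_k\begin{pmatrix}\gamma'&2\\-2&\frac12+\gamma'\end{pmatrix}^{-1},\qquad\gamma'=\gamma+\frac1{130},$$

with the matrix written in the basis $|1\rangle,|3\rangle$. Equations (6) and (7) become

$$M=10^{-2}\begin{pmatrix}-0.0103&1.4635\\1.4665&0.0473\end{pmatrix},\qquad D=10^{-3}\begin{pmatrix}2.102&0.030\\0.030&0.949\end{pmatrix}.$$

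The vector $u^T=(1,-0.9795)$ is a left eigenvector of $M$ with eigenvalue $-g=-0.014467$. It has $u^TDu/\|u\|^2=1.508\times10^{-3}$. Equation (8) then gives

$$\mathcal I(0)\le e^{-2gd}+\frac{1.508\times10^{-3}}{2g}\big(1-e^{-2gd}\big)<0.065 .\tag{22}$$

This is −11.9 dB, compared with −6 dB in Ref. [4] for the same atoms and optical depth. By continuity, the inequality persists for a sufficiently large finite splitting. The improvement requires the two pumps to be adjusted independently.

### B. Scope of the results

As in Ref. [4], the model is one-dimensional and linear in the seed and conjugate. The atoms decay independently and the pump profiles are prescribed. The upper bounds hold uniformly in the decoherence rate. In the constructions, a fixed $\gamma$ changes only the constants $C$ and leaves Eq. (16) intact.

The staircase needs two pumps patterned along the sample, with dressed splittings larger than the generated bandwidth. Its optimal detection weights and phases depend on frequency. In a real atom, additional levels will limit the usable splitting. We have not evaluated the constant in (iii), and we do not claim that a staircase outperforms a uniform medium at $d=150$.

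The leading constant of the rate is exact. For the bandwidth at inseparability $C/d$, the constant lies between $1/8$ and $1/4$, and its value remains open.

## VII. Conclusion

We have optimized double-Λ FWM over all longitudinal pump profiles. The largest entanglement rate is $\Gamma d\ln d/8\pi$ to leading order, with the constant set by the total parametric strength of the four dressed lines. Uniform media fall short of it by a factor at least of order $\ln d/\ln\ln d$. Graded resonances with alternating inversion attain it, and they allow the inseparability to decrease as $1/d$ while the bandwidth increases as $d$.

## Appendix A: Line decomposition for arbitrary pumps

We replace each block by one whose Hamiltonian and density matrix commute. Fix $\Lambda\ge1$, and let $R_A=(\Delta_A^2+|\Omega_A|^2)^{1/2}$ be the gap of $H_A$.

- If $R_A\le\Lambda$, set $\tilde H_A=\frac12(\mathrm{Tr}H_A)P_A$ and $\tilde z_A=z_A$.
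- If $R_A>\Lambda$, set $\tilde H_A=H_A$ and $\tilde z_A=-2\Delta_A/\Omega_A$.

Define $\tilde\rho_A$ by Eq. (4), with $\tilde z_A$ in place of $z_A$ and $p$ unchanged. In both cases $\tilde H_A$ and $\tilde\rho_A$ commute. Equation (4) gives $p\le1/4$ and $p/|\Omega_A|^2\le1/(4R_A^2)$. In the second case, therefore,

$$\|\rho_A-\tilde\rho_A\|\le\frac p{|\Omega_A|^2}+\frac p{|\Omega_A|}\le\frac1{2R_A}.$$

In both cases, $\|H_A-\tilde H_A\|\le\Lambda/2$ and $\|\rho_A-\tilde\rho_A\|\le1/(2\Lambda)$. Treat block $B$ in the same way, and define $\omega_{ij}$, $S_{ij}$ and $w_{ij}$ from the common eigenbases of the modified operators.

Put $r_A=|\tilde z_A|^2$ and $r_B=|\tilde z_B|^2$, and assume by symmetry that $r_B\ge r_A$. The eigenvalues of $\tilde\rho_A$ are $pn_A^{\pm1}$, where $n_A-1/n_A=\sqrt{r_A(4+r_A)}$. Its eigenvectors satisfy $|\langle1|j\rangle\langle3|j\rangle|=(4+r_A)^{-1/2}$. The same formulas hold for $B$.

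Since $n_B\ge n_A\ge1$, we have $\sum_{ij}|\tilde\rho_i-\tilde\rho_j|=2p(n_B-1/n_B)$. Using $p\le1/(4+r_B)$, we find

$$\sum_{ij}w_{ij}=\frac{p\sqrt{r_B}}{2\sqrt{4+r_A}}\le\frac{\sqrt{r_B}}{4(4+r_B)}\le\frac1{16}.$$

This is Eq. (10).

Define $\tilde{\mathcal R}$ by Eq. (5), with $\tilde H$ in place of $H$ and the last term omitted. Its inverse is normal, with eigenvalues $\gamma-i(\omega-\omega_{ij})$, and $\|\mathcal R^{-1}-\tilde{\mathcal R}^{-1}\|\le2\Lambda$. For $x\ge4\Lambda$, the resolvent identity gives

$$\|\mathcal R\|\le\frac2x,\qquad\|\mathcal R-\tilde{\mathcal R}\|\le\frac{4\Lambda}{x^2}.$$

Equation (6) then yields $\|M\|\le C/x$ and

$$M=-\sum_{ij}\frac{S_{ij}\tau_z}{\gamma-i(\omega-\omega_{ij})}+O\Big(\frac\Lambda{x^2}+\frac1{\Lambda x}\Big).$$

With $\nu=\omega-\omega_{ij}$, the Hermitian part of one term is

$$-\frac{\gamma\{S_{ij},\tau_z\}+i\nu[S_{ij},\tau_z]}{2(\gamma^2+\nu^2)}.$$

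Since $\|[S_{ij},\tau_z]\|=2w_{ij}$, Eq. (18) follows.

## Appendix B: Transfer matrix of the staircase

We combine symmetric operator splitting with the summability argument of Levinson-type asymptotics [16]. All estimates are uniform on compact subsets of $\mathcal U$. We first take $R=\infty$.

**Scalar factors.** The factors $\exp[-i\mu/(y-n)]$ in Eq. (13) have modulus $\exp(-\mu\operatorname{Im}y/|y-n|^2)$. Their partial products $t_m$ are therefore bounded and have bounded inverses. We omit them below.

**Convergence.** For odd $n$, the transfer from the middle of step $n-1$ to the middle of step $n+1$ is $Q_n=e^{Y_3}e^{Y_2}e^{Y_1}$, where

$$Y_1=\frac{\mu G_0}{2(y-n+1)},\qquad Y_2=\frac{\mu G_1}{y-n},\qquad Y_3=\frac{\mu G_0}{2(y-n-1)} .$$

Because $G_0+G_1=2\tau_z$, the exponents sum to $2\mu\tau_z/(y-n)+O(|n|^{-3})$. The second-order Baker–Campbell–Hausdorff term is $\frac12[Y_3-Y_1,Y_2]=O(|n|^{-3})$, and all higher terms are also $O(|n|^{-3})$. For large $|n|$ of either sign,

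$$U_{n+1}U_{n-1}^{-1}=\exp\Big[-\mu\tau_z\ln\frac{n+1-y}{n-1-y}\Big]=\exp\frac{2\mu\tau_z}{y-n}+O(|n|^{-3}).$$

It follows that

$$U_{n+1}^{-1}Q_nU_{n-1}=\mathbb 1+O(|n|^{2\mu-3}).$$

The errors are summable because $\mu<1$, and every factor has determinant 1. The ordered products $\Phi_m$ of these factors are thus bounded, together with their inverses. They converge to an analytic matrix $\Phi(y)$ as both ends recede. This gives Eq. (14), with $\varphi=\Phi_{21}$.

**The function $\varphi$ is not identically zero.** Near $y=0$, isolate the step $n=0$ and use $G_0^2=-\mathbb 1$:

$$\Phi(y)=\Phi_>(y)\Big[\cos\frac\mu y+G_0\sin\frac\mu y\Big]\Phi_<(y).$$

The outer factors are analytic and invertible at $y=0$, and real for real $y$. Let $v=\Phi_<(0)(1,0)^T$, and let $r=(0,1)\Phi_>(0)$. Both vectors are nonzero. As $y\to0$ along the real axis,

$$\varphi(y)=(rv)\cos\frac\mu y+(rG_0v)\sin\frac\mu y+O(y).$$

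The real matrix $G_0$ has no real eigenvector, so $v$ and $G_0v$ are linearly independent. The two coefficients therefore cannot both vanish. Since $\mathcal U$ is connected, the zeros of $\varphi$ are isolated.

**Finite splitting.** In the dressed basis, $\mathcal R^{-1}$ has bounded off-diagonal entries. Within one sweep, its three nonresonant diagonal entries have modulus at least $R$. The resonant entry is $-ih_q(y-n)$, with modulus at least $1/4$. Block inversion shows that $\mathcal R$ differs from its single-line limit by $O(1/R)$. It also gives $\|\mathcal R\|\le C/(h_q|y-n|)$, and hence the bound on $D$ used in Sec. V C.

The steady state differs from its limit by $O(1/R)$, by Eq. (4). Thus $M$ changes by $O(1/R)$. Conjugation by $U_m$ enlarges this change by at most $CN^{2\mu}$. Grönwall's inequality then shows that $\Phi_m$ changes by $O(N^{2\mu}d/R)$, which tends to zero by assumption.
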